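# Thermodynamic equivalence of two-dimensional attractive Fermi and repulsive Bose gases with pair interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equivalence of two-dimensional attractive fermions and repulsive bosons, found by Napiórkowski and Piasecki for the mean-field energy $aN^2/2V$, is extended to genuine pair potentials. We prove that spinless fermions with a regular attractive potential of integrated strength $a_F$ are stable if and only if $a_F\le a_0=h^2/2\pi m$, the borderline value included. Their free energy per particle then differs from that of the imperfect Bose gas with $a_B=a_0-a_F$ by at most a constant, independent of temperature and density. For Gaussian, exponential and smoothed van der Waals wells of depth $w$, the difference lies between $-4w$ and $w/2$. At $a_F=a_0$ the comparison is with the ideal Bose gas. When the bosons also interact through a pair potential, the equivalence holds with an explicit error that vanishes as the range of the forces grows.

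## I. Introduction

Whether mutually attracting point fermions have a thermodynamics is decided by the competition between the attraction and the Pauli principle. In two dimensions both scale in the same way with the density. Napiórkowski and Piasecki [1] analysed this competition for imperfect gases, whose interaction energy is $aN^2/2V$. They found that fermions with $a=-a_F$ are stable for $a_F\le a_0$ and share the thermodynamics of bosons with $a_B=a_0-a_F$. This generalizes a property of ideal gases [2] and has a counterpart in harmonic traps [3]. The energy $aN^2/2V$, however, ignores the positions of the particles and cannot drive a local collapse. Does the threshold $a_0$ survive for a pair potential? If so, how far is the resulting gas from a Bose gas?

The classical derivations of mean-field thermodynamics from long-range forces assume a repulsive core [4] or, for bosons, repulsive potentials [5]. Semiclassical limits are known for trapped fermions [6]. The closest result is due to Gamet [7]. He obtained the leading-order ground-state energy of trapped attractive fermions, for a range much larger than the interparticle distance and a coupling strictly below the Thomas–Fermi threshold. The Thomas–Fermi constant also governs the large-$N$ fermionic Hardy inequality [8]. These results do not settle the case $a_F=a_0$, where the leading terms cancel. Below we answer both questions for a fixed potential, in the thermodynamic limit, at all temperatures and densities. The main results are Eqs. (12), (25) and (29).

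We set $\hbar^2/2m=k_B=1$, so that $a_0=4\pi$, $\beta=1/T$, and the thermal wavelength obeys $\lambda^2=\beta a_0$. In a periodic square of area $V=L^2$ the Hamiltonian is

$$
H=K+\sum_{i<j}v_L(x_i-x_j)=K+\frac1{2V}\sum_k\hat v(k)|\rho_k|^2-\frac N2v_L(0).\tag{1}
$$

Here $K=-\sum_i\Delta_i$, $\rho_k=\sum_ie^{-ik\cdot x_i}$, $k\in(2\pi/L)\mathbb Z^2$, and $v_L(x)=V^{-1}\sum_k\hat v(k)e^{ik\cdot x}$ is the periodized potential.

All potentials are assumed *regular*. This means that $v$ is real, even and integrable, and that $|\hat v(k)|\le M(|k|)$ for a bounded nonincreasing $M$ with $\int_0^\infty M(q)q\,dq<\infty$. Then $v_L$ stays bounded and tends to $v$ locally uniformly as $L\to\infty$. Every even $C^3$ potential of compact support is regular.

We write $F[H]=-T\ln\operatorname{Tr}e^{-\beta H}$ for the canonical free energy, which is the ground-state energy at $T=0$. The symbols $f_F(T,n)$ and $f_B(T,n)$ denote any limit point of $F/V$ as $V\to\infty$ and $N/V\to n>0$. For the ideal gases the limits are

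$$
f_{B,id}=T\int_0^n\ln\big(1-e^{-y\lambda^2}\big)dy,\qquad f_{F,id}=f_{B,id}+\frac{a_0}2n^2,\tag{2}
$$

with $f_{B,id}=0$ at $T=0$. The two imperfect gases of Ref. [1] have the common free energy density

$$
f_{imp}=f_{F,id}-\frac{a_F}2n^2=f_{B,id}+\frac{a_B}2n^2,\qquad a_B=a_0-a_F.\tag{3}
$$

## II. The Fermi gas with pair attraction

Let $a_F=-\hat v(0)$. For a nonzero potential $v\le0$ we have $\hat v(k)+a_F=\int|v|(1-\cos k\cdot x)\,d^2x$. This function is positive for $k\ne0$, exceeds a positive multiple of $k^2$ near the origin, and tends to $a_F$ at infinity. Hence $a_F\le a_0$ implies

$$
\hat v(k)+a_0\ge c\min(k^2,1)\quad\text{for some }c>0.\tag{4}
$$

Our bounds use only Eq. (4). They therefore also cover every regular potential, of any sign, with $\hat v>-a_0$ everywhere.

Condition (4) implies that the attraction is dominated by a mixture of Gaussians,

$$
-\hat v(k)\le a_0\int e^{-sk^2}d\nu(s),\qquad\kappa:=\int\frac{d\nu(s)}s<\infty,\tag{5}
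$$

where $\nu$ is a positive measure on $(0,\infty)$ of total mass $|\nu|\le1$.

To construct $\nu$, take $M$ left-continuous and write $M(q)=\sigma([q,\infty))$, so that $\int q^2d\sigma<\infty$. Fix $q_0\ge1$. For $|k|\ge q_0$,

$$
M(|k|)\le e\int_{q\ge q_0}e^{-k^2/q^2}d\sigma(q).
$$

With $s=q^{-2}$, the right side defines a part of $\nu$ of mass $\delta=eM(q_0)/a_0$. Put the remaining mass $1-\delta$ at a point $s_0$. For $|k|\le q_0$ we then have $\int e^{-sk^2}d\nu\ge1-(\delta+s_0q_0^2)\min(k^2,1)$. Taking $q_0$ large and then $s_0$ small gives Eq. (5).

Often $\nu$ is explicit. Let $G_s(x)=(4\pi s)^{-1}e^{-x^2/4s}$ and suppose that $v=-a_0\int G_s\,d\nu(s)$. Then $|\nu|=a_F/a_0$, and $\kappa$ equals the depth $w=|v(0)|$. By Bernstein's theorem these *Gaussian mixtures* include the wells $-we^{-x^2/R^2}$, $-we^{-|x|/R}$ and $-w(1+x^2/R^2)^{-3}$.

Let $g_s$ be the periodization of $G_s$, so that $g_s*g_t=g_{s+t}$. With $\|\cdot\|$ the $L^2$ norm, it satisfies

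$$
\|\nabla\sqrt{g_s}\|^2\le\frac1{4s},\qquad\frac1{4\pi s}\le g_s(0)\le\frac1{4\pi s}+\frac1V.\tag{6}
$$

The first bound follows from $|\nabla(\sum_jh_j)^{1/2}|^2\le\sum_j|\nabla h_j^{1/2}|^2$, valid for positive functions $h_j$. The second says that $\Theta(y)=\sum_{j\in\mathbb Z^2}e^{-\pi yj^2}$ lies between $1/y$ and $1+1/y$, where $y=4\pi s/V$. For $y\ge1$ this follows from $1\le\Theta\le1+5e^{-\pi y}$. For $y<1$ it then follows from $\Theta(y)=\Theta(1/y)/y$.

We also need a one-particle estimate of Berezin–Lieb type [9]. For convex nonincreasing $\Phi\ge0$ and any smooth real periodic $\xi$,

$$
\operatorname{Tr}\Phi(-\Delta-g_t*\xi+b_t)\le\int d^2x\int\frac{d^2q}{(2\pi)^2}\,\Phi\big(q^2-\xi(x)\big),\qquad b_t=\frac1{4t}+\frac{2\pi^2}V.\tag{7}
$$

To prove it, let $\varphi_j,\epsilon_j$ be the eigenfunctions and eigenvalues of $-\Delta-g_t*\xi$, and set

$$
m_j(x,k)=\frac1V\Big|\int e^{-ik\cdot y}\sqrt{g_t(y-x)}\,\varphi_j(y)\,d^2y\Big|^2.
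$$

By Parseval's identity, $m_j$ is a probability distribution in $(x,k)$ and $\sum_jm_j=1/V$. The mean of $k^2-\xi(x)$ under $m_j$ is $\epsilon_j+\|\nabla\sqrt{g_t}\|^2$. Jensen's inequality and Eq. (6) bound the trace by

$$
\int d^2x\;\frac1V\sum_k\Phi\big(k^2+2\pi^2/V-\xi(x)\big).
$$

Next let $\chi$ be the normalized Dirichlet ground state of the square, extended by zero. The probability density $|\hat\chi(q-k)|^2/(2\pi)^2$ gives $q^2$ the mean $k^2+2\pi^2/V$, and $\sum_k|\hat\chi(q-k)|^2=V$. A second use of Jensen's inequality yields Eq. (7).

For $\Phi(y)=\max(-y,0)$, Eq. (7) and the Pauli principle give, on antisymmetric functions,

$$
K\ge\sum_i(g_t*\xi)(x_i)-\frac{\|\xi\|^2}{2a_0}-b_tN.\tag{8}
$$

One would like to choose $\xi$ proportional to the instantaneous density, but $\xi$ must not depend on $X=(x_1,\dots,x_N)$. Lévy-Leblond and Lieb and Yau [10] bypassed this difficulty by letting some of the particles generate the field. That sacrifices part of the Pauli pressure, which we cannot afford at $a_F=a_0$. Instead we let $\xi$ depend on an imprecise measurement of all the positions.

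Displace each $x_i$ independently with the law $g_{s/4}$, and shuffle the results. The outcome $Y=(y_1,\dots,y_N)$ has the density

$$
P(Y|X)=\frac1{N!}\sum_{\pi\in S_N}\prod_ig_{s/4}(y_{\pi(i)}-x_i).\tag{9}
$$

This is symmetric in $X$. For a normalized antisymmetric $\Psi$, the function $\Psi_Y=\sqrt{P(Y|\cdot)}\,\Psi$ is therefore again antisymmetric. Moreover,

$$
\int dY\,\|\nabla\Psi_Y\|^2=\|\nabla\Psi\|^2+\int dX\,|\Psi|^2\int dY\,|\nabla_X\sqrt P|^2\le\|\nabla\Psi\|^2+\frac Ns.\tag{10}
$$

The cross term vanishes because $\int P\,dY=1$. The last step uses the inequality quoted after Eq. (6), applied to the sum over $\pi$.

Apply Eq. (8) to $\Psi_Y$ with $t=s/2$ and $\xi_Y=a_0\sum_jg_{s/4}(\cdot-y_j)$, and integrate over $Y$. Write $r=\sum_ig_{s/2}(\cdot-x_i)$. At fixed $X$ the displacements are independent, so

$$
\int dY\,P\sum_i(g_{s/2}*\xi_Y)(x_i)=a_0\|r\|^2,
$$

$$
\int dY\,P\,\|\xi_Y\|^2=a_0^2\Big(\|r\|^2+N\big[g_{s/2}(0)-g_s(0)\big]\Big).
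$$

By Eq. (6), the square bracket is at most $1/(4\pi s)+1/V$. The three errors per particle are thus $1/s$, $b_{s/2}$ and $1/(2s)+2\pi/V$. Since $\|r\|^2=V^{-1}\sum_ke^{-sk^2}|\rho_k|^2$ and $2\pi^2+2\pi<27$, we obtain

$$
K\ge\frac{a_0}{2V}\sum_ke^{-sk^2}|\rho_k|^2-N\Big(\frac2s+\frac{27}V\Big).\tag{11}
$$

Integrate Eq. (11) over $\nu$, use Eqs. (1) and (5), and let $L\to\infty$ for a compactly supported wave function. For any number of fermions in the whole plane this gives

$$
K+\sum_{i<j}v(x_i-x_j)\ge-\Big(2\kappa+\frac{v(0)}2\Big)N.\tag{12}
$$

For a Gaussian mixture the right side is $-3wN/2$.

The value $a_0$ cannot be exceeded. Consider the Slater determinant of the $N$ lowest Dirichlet modes of a square of side $\ell$. The explicit sine modes show that, as $N\to\infty$, its kinetic energy is $(1+o(1))a_0N^2/2\ell^2$. They also show that its density equals $N/\ell^2$ up to $o(N)$ in the $L^2$ norm. The exchange energy of any Slater determinant is at most $N\sup|v|/2$ in modulus. The total energy divided by $N^2$ therefore tends to

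$$
\frac{a_0}{2\ell^2}+\frac1{2\ell^4}\iint_{x,y\in[0,\ell]^2}v(x-y)\,d^2x\,d^2y .
$$

This is negative for large $\ell$ whenever $a_F>a_0$. Thus *fermions with a regular attractive potential have a ground-state energy bounded below by $-\mathrm{const}\cdot N$ if and only if $a_F\le a_0$.*

## III. Thermodynamics of the two-dimensional attractive Fermi gas

Assume Eq. (5). An upper bound on the free energy follows from the Gibbs variational principle, with the ideal canonical state as trial state. For occupation numbers $n_k\in\{0,1\}$ the interaction energy is

$$
-\frac{a_FN^2}{2V}-\frac1{2V}\sum_{k,k'}\hat v(k-k')n_kn_{k'}.
$$

By Eqs. (5) and (6), the last term is at most $N(\kappa+a_0/V)/2$. Hence

$$
f_F\le f_{imp}+\kappa n/2.\tag{13}
$$

For the lower bound it suffices to study one Gaussian at the critical coupling, with its $k=0$ term removed:

$$
H_s=K-\frac{a_0}{2V}\sum_{k\ne0}e^{-sk^2}|\rho_k|^2.\tag{14}
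$$

We claim that for all $s$, $L$, $N$ and $T\ge0$, with $n=N/V$,

$$
F[H_s]\ge Vf_{F,id}(T,n)-N\Big(\frac9{2s}+\frac{27}V\Big).\tag{15}
$$

Consider first $T\ge T_0:=4/s$. In Ref. [1] the interaction is linearized exactly by one Gaussian variable. Here the density modes do not commute with $K$, and the error of such a linearization has to be controlled.

Let $e_\alpha$ be the real orthonormal sine and cosine modes with wave vectors $k_\alpha\ne0$. Put $A_\alpha=\sum_ie_\alpha(x_i)$ and $w_\alpha=a_0e^{-sk_\alpha^2}$, so that $H_s=K-\frac12\sum_\alpha w_\alpha A_\alpha^2$. We keep only the modes with $|k_\alpha|$ below a cutoff. None of the bounds will depend on it, and the truncated interaction converges in norm when the cutoff is removed.

With independent standard normal variables $z_\alpha$, we interpolate as in spin-glass theory [11]:

$$
Z(\theta)=\mathbb E\operatorname{Tr}e^{-B},\qquad B=\beta K-\frac{\theta\beta}2\sum_\alpha w_\alpha A_\alpha^2-\sum_\alpha\sqrt{(1-\theta)\beta w_\alpha}\,z_\alpha A_\alpha.\tag{16}
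$$

Then $Z(1)=\operatorname{Tr}e^{-\beta H_s}$. Gaussian integration by parts gives

$$
Z'(\theta)=\frac\beta2\sum_\alpha w_\alpha\,\mathbb E\Big[\operatorname{Tr}A_\alpha^2e^{-B}-\int_0^1\operatorname{Tr}A_\alpha e^{-\tau B}A_\alpha e^{-(1-\tau)B}d\tau\Big].\tag{17}
$$

The bracket obeys a known double-commutator bound [12]. In an eigenbasis of $B$, with $y_{jl}=(B_l-B_j)/2$, it equals

$$
\sum_{j,l}|(A_\alpha)_{jl}|^2\,\frac{e^{-B_j}-e^{-B_l}}{B_l-B_j}\,\big(y_{jl}\coth y_{jl}-1\big).
$$

Since $y\coth y-1\le y^2/3$, this is at most $\frac1{12}\operatorname{Tr}\big([A_\alpha,[B,A_\alpha]]e^{-B}\big)$. Only $K$ contributes to the commutator, which equals $2\beta\sum_i|\nabla e_\alpha(x_i)|^2$. From $k^2e^{-sk^2/2}\le2/(es)$ and Eq. (6),

$$
\sum_\alpha w_\alpha|\nabla e_\alpha(x)|^2\le\frac{a_0}V\sum_kk^2e^{-sk^2}\le\frac4{es^2}.
$$

Therefore $(\ln Z)'\le\beta^2N/(3es^2)$. For $T\ge T_0$ this gives

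$$
F[H_s]\ge-T\ln Z(0)-\frac N{12es}.\tag{18}
$$

The quantity $Z(0)$ describes free fermions in the random potential $-g_{s/4}*\xi$. Here $\xi=\sum_\alpha\xi_\alpha e_\alpha$, with independent centred Gaussian $\xi_\alpha$ of variance $Ta_0e^{-sk_\alpha^2/2}$.

Let $p(\mu)$ be the ideal Fermi pressure, for which $p'(\mu)=(T/a_0)\ln(1+e^{\beta\mu})$. Fix $\mu$ by $p'(\mu)=n$ and define

$$
Q(y)=p(\mu+y)-p(\mu)-ny.
$$

Bound the canonical trace by $e^{-\beta(\mu-b_{s/4})N}$ times the grand canonical trace at chemical potential $\mu-b_{s/4}$. Then apply Eq. (7) with $\Phi(y)=T\ln(1+e^{\beta(\mu-y)})$. Since $\int\xi=0$ and $f_{F,id}=\mu n-p(\mu)$,

$$
-T\ln Z(0)\ge Vf_{F,id}-b_{s/4}N-T\ln I(1),\qquad I(\theta)=\mathbb E\exp\Big(\theta\beta\int Q(\xi(x))\,d^2x\Big).\tag{19}
$$

The function $Q$ has two properties:

$$
Q''(y)\le\frac1{a_0},\qquad Q(y)\le nT\big(e^{\beta y}-1-\beta y\big).\tag{20}
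$$

The first follows by differentiation. For the second, concavity of $z\mapsto\ln(1+z)$ shows that $p'(\mu+y)\le ne^{\beta y}$ for $y\ge0$, with the reverse inequality for $y\le0$. Integrating from $0$ to $y$ gives the bound.

Let $\mathbb E_\theta$ be the expectation in the Gaussian measure reweighted by the exponential in $I(\theta)$. Its density is proportional to $e^{-U}$. By Eq. (20), the Hessian of $U$ is bounded below by the positive diagonal matrix

$$
D_{\alpha\alpha}=\frac\beta{a_0}\big(e^{sk_\alpha^2/2}-\theta\big).
$$

The Brascamp–Lieb inequality [13, Theorem 4.1] implies that, for any smooth density on $\mathbb R^d$ with $\operatorname{Hess}U\ge D>0$, a linear form $\sum_\alpha c_\alpha\xi_\alpha$ has variance at most $c\cdot D^{-1}c$. With Eq. (6),

$$
\operatorname{Var}\xi(x)\le\frac{Ta_0}V\sum_{k\ne0}\frac1{e^{sk^2/2}-\theta}\le\frac{2T}s\sum_{j\ge1}\frac{\theta^{j-1}}j\le\frac{2T}s\big[1-\ln(1-\theta)\big].\tag{21}
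$$

The same bound holds after a further reweighting by $e^{y\xi(x)}$, which leaves the Hessian unchanged. It therefore bounds the second derivative of $\ln\mathbb E_\theta e^{y\xi(x)}$ for all $y$. Translation invariance and $\int\xi=0$ give $\mathbb E_\theta\xi(x)=0$. Integrating twice in $y$, and setting $\eta=\beta/s\le1/4$, we find

$$
\mathbb E_\theta e^{\beta\xi(x)}\le e^\eta(1-\theta)^{-\eta}.
$$

The singularity at $\theta=1$ is the signature of the critical coupling, and it is integrable. By Eq. (20),

$$
(\ln I)'=\beta\int\mathbb E_\theta Q(\xi(x))\,d^2x\le N\big[e^\eta(1-\theta)^{-\eta}-1\big].
$$

Consequently

$$
T\ln I(1)\le\frac Ns\,\frac1\eta\Big(\frac{e^\eta}{1-\eta}-1\Big)\le2.85\,\frac Ns,\tag{22}
$$

because the function of $\eta$ is increasing and is below $2.85$ at $\eta=1/4$. Equations (18), (19) and (22) give

$$
F[H_s]\ge Vf_{F,id}(T,n)-N\Big(\frac4s+\frac{27}V\Big),\qquad T\ge T_0.\tag{23}
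$$

For $T<T_0$ put $\zeta=T/T_0$. By Eq. (11), the spectrum of $H_s$ lies above $E_*=Va_0n^2/2-N(2/s+27/V)$. Thus

$$
\operatorname{Tr}e^{-\beta H_s}\le e^{-(\beta-1/T_0)E_*}\operatorname{Tr}e^{-H_s/T_0},
$$

that is, $F_T\ge\zeta F_{T_0}+(1-\zeta)E_*$. Equation (2) gives $\partial_\beta(\beta f_{B,id})\le n/\beta$, and hence

$$
\zeta f_{B,id}(T_0,n)\ge f_{B,id}(T,n)+nT\ln\zeta.
$$

Combined with Eq. (23) at $T_0$, these inequalities give Eq. (15) with $9/2$ replaced by $2+2\zeta-4\zeta\ln\zeta$. The maximum of this expression is $2+4e^{-1/2}<9/2$. The case $T=0$ is Eq. (11) itself. This proves Eq. (15).

We return to the general potential. By Eqs. (1) and (5),

$$
H\ge(1-|\nu|)K+\int H_s\,d\nu(s)-\frac{a_FN^2}{2V}-\frac N2v_L(0).
$$

Evaluate this in the Gibbs state of $H$. Distribute the entropy term with the weights $1-|\nu|$ and $d\nu(s)$, and apply the variational principle to each part. Since $K\ge H_s$ for every $s$, Eq. (15) with $s\to\infty$ also covers $K$. For every $N$ and $L$ we obtain

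$$
F[H]\ge Vf_{imp}(T,N/V)-N\Big(\frac{9\kappa+v_L(0)}2+\frac{27}V\Big).\tag{24}
$$

Together with Eq. (13), this yields

$$
\boxed{\;-\frac{9\kappa+v(0)}2\le\frac{f_F(T,n)-f_{imp}(T,n)}n\le\frac\kappa2\qquad\text{for all }T\ge0,\ n>0.\;}\tag{25}
$$

## IV. Thermodynamic equivalence of two-dimensional Fermi and Bose gases with pair interactions

At the borderline value $a_F=a_0$ one has $f_{imp}=f_{B,id}$. For a Gaussian mixture of depth $w$, Eq. (25) becomes

$$
-4w\le\frac{f_F(T,n)-f_{B,id}(T,n)}n\le\frac w2.\tag{26}
$$

For example, the well $-we^{-x^2/R^2}$ is critical at $w=2\hbar^2/mR^2$. The free energy per particle of this interacting Fermi gas then stays within $8\hbar^2/mR^2$ of that of the ideal Bose gas. This holds at every temperature and density, although the kinetic energy per particle grows without bound as $n\to\infty$. For $a_F<a_0$, Eq. (26) holds with $f_{B,id}$ replaced by the free energy of the imperfect Bose gas with $a_B=a_0-a_F$.

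The grand canonical form is equally simple. Put $c_+=\kappa/2$ and $c_-=(9\kappa+v(0))/2$. Let $p_{imp}(T,\mu)=\sup_n(\mu n-f_{imp})$ be the pressure found in Ref. [1]. For $T>0$, every limit point $p_F$ of the finite-volume pressure satisfies

$$
p_{imp}(T,\mu-c_+)\le p_F(T,\mu)\le p_{imp}(T,\mu+c_-),\tag{27}
$$

where $\mu+c_-<0$ is assumed if $a_B=0$. For the lower bound, keep one term of the sum over $N$ and use Eq. (13). For the upper bound, fix a small $\varepsilon>0$. By Eq. (24), for large $L$ the $N$th term is at most $\exp[\beta Vp_{imp}(T,\mu+c_-+\varepsilon)-\beta\varepsilon N/2]$. Sum over $N$, and let $L\to\infty$ and then $\varepsilon\to0$.

Now stretch the potential at fixed strength, $v_R(x)=R^{-2}v(x/R)$. A change of length scale gives $f_F^{(R)}(T,n)=R^{-4}f_F(R^2T,R^2n)$, and $c_\pm$ become $c_\pm/R^2$. The equivalence of Ref. [1] is thus recovered at the rate $R^{-2}$, uniformly in $T$ and $n$.

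This rate cannot be improved for the class of potentials considered. For any $0<a_F\le a_0$ take

$$
v(x)=-\tfrac12a_F\big[G_1(x-x_0)+G_1(x+x_0)\big].
$$

In two dimensions every such well binds [14], so $-2\Delta-\frac12a_FG_1$ has a compactly supported trial function $\varphi$ of negative energy. For large $|x_0|$, the odd function $\varphi(x-x_0)-\varphi(-x-x_0)$ describes a bound pair of fermions. Placing such pairs in disjoint large cells gives $f_F(0,n)<0\le f_{imp}(0,n)$ at small $n$. The supremum of $|f_F^{(R)}-f_{imp}|/n$ is therefore a positive constant times $R^{-2}$.

The bound $-a_0$ in condition (4) is sharp as well. Suppose that $\hat v(k_*)<-a_0$, where by continuity we may take $k_*\ne0$. Tile the box with squares of side close to $\varepsilon$. Fill their lowest Dirichlet modes according to the profile $n(1+\cos k\cdot x)$, with an allowed wave vector $k\to k_*$. Use the estimates at the end of Sec. II in each square. The direct energy is continuous in the $L^2$ norm of the density because $\hat v$ is bounded. The energy per unit area is then

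$$
\frac{n^2}2(a_0-a_F)+\frac{n^2}4\big[a_0+\hat v(k_*)\big]+n^2\big[O(\varepsilon)+o(1)\big],\qquad n\to\infty.
$$

Since $f_{B,id}\ge-\pi^2T^2/(6a_0)$, there is a $c'>0$ with $f_F-f_{imp}\le-c'n^2+\pi^2T^2/(6a_0)$ for large $n$. By scaling, the same holds at any fixed $n$ for large $R$. The equivalence then fails at low temperature even as $R\to\infty$.

It remains to give the bosons a pair interaction too. Let $u$ be regular, with $\hat u\ge0$ and $\hat u(0)=a_B$. Convergence to the imperfect gas at long range is known for such systems [5], and we need only a quantitative form of it. Dropping the terms $k\ne0$ in Eq. (1) gives Onsager's bound [15], $f_B\ge f_{imp}-nu(0)/2$.

For the upper bound let $T>0$, $\mu_B=T\ln(1-e^{-n\lambda^2})$ and $\omega>|\mu_B|$. Populate the modes $k\ne0$ as in the ideal gas at chemical potential $-\omega$, whose density is $n'<n$. Condition on their total population being at most $N$, an event whose probability tends to one. Put the remaining particles in the mode $k=0$.

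The kinetic and entropy terms of this trial state tend to $f_{B,id}(T,n')\le f_{B,id}(T,n)+\omega(n-n')$ per unit area. Its interaction energy is

$$
\frac{a_BN(N-1)}{2V}+\frac1{2V}\sum_{k\ne k'}\hat u(k-k')\langle n_kn_{k'}\rangle.
$$

Before conditioning, the $n_k$ with $k\ne0$ are independent, with means at most $z=(e^{\beta\omega}-1)^{-1}$. In the limit, pairs of nonzero modes contribute at most $nzu(0)/2$ per unit area to the last sum. Pairs containing the zero mode contribute at most $nzu(0)$. Hence

$$
\frac{f_B-f_{imp}}n\le\omega\Big(1-\frac{n'}n\Big)+\frac{3u(0)}{2(e^{\beta\omega}-1)}.
$$

Letting $\omega\downarrow|\mu_B|$ gives the bound $\frac32u(0)(e^{n\lambda^2}-1)$. If $\omega_*=(3u(0)T/2)^{1/2}$ exceeds $|\mu_B|$, the choice $\omega=\omega_*$ gives $2\omega_*$. Otherwise the first bound is already at most $\omega_*$. For the stretched potential $u_R$ we conclude that

$$
-\frac{u(0)}{2R^2}\le\frac{f_B^{(R)}-f_{imp}}n\le\delta_R:=\min\Big\{\frac{3u(0)}{2R^2}\big(e^{n\lambda^2}-1\big),\ \frac{\sqrt{6u(0)T}}R\Big\}.\tag{28}
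$$

At $T=0$ the constant wave function gives this bound with $\delta_R=0$. Combining Eqs. (25) and (28), we find that for $a_F+a_B=a_0$

$$
-\frac{9\kappa+v(0)}{2R^2}-\delta_R\le\frac{f_F^{(R)}(T,n)-f_B^{(R)}(T,n)}n\le\frac{\kappa+u(0)}{2R^2}.\tag{29}
$$

The difference is $O(R^{-2})$ at each $T$ and $n$, and at fixed $T$ it tends to zero uniformly in the density. The argument leading to Eq. (27) shows that both pressures tend to $p_{imp}$ as $R\to\infty$, with $\mu<0$ if $a_B=0$. Pressures are convex in $\mu$ and $p_{imp}$ is differentiable, so the two densities also have the same limit.

In summary, the threshold $a_0$ and the relation $a_B=a_0-a_F$ are properties of gases with pair interactions, and not only of the imperfect model. Regular attractive potentials are stable exactly up to and including $a_F=a_0$. The Fermi free energy per particle then follows that of the imperfect Bose gas within a constant over the whole $(T,n)$ plane. We have not treated discontinuous wells at the borderline coupling, nor potentials whose Fourier transform touches $-a_0$ without satisfying Eq. (4). The numerical constants and the Bose estimate (28) are not claimed to be optimal.
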